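\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\R}{\mathbb{R}}

\title[Geodesics with convex length functions]{Geodesics with convex length functions for Thurston's metric, with applications to the convexity of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two points in the Teichm\"uller space of a surface of finite type are joined by a geodesic for Thurston's asymmetric metric along which the hyperbolic lengths of all closed curves are simultaneously convex. The parameter is the exponential of arc length. These geodesics are of class $C^{1,1}$, and they can be chosen to respect the common symmetries of their endpoints. It follows that any two points of an outgoing ball are joined by a geodesic contained in that ball. Using explicit extremal Lipschitz maps between collars, we show that convexity with respect to arc length itself cannot be achieved in general. We also show that the statement about balls fails for incoming balls, and we extend the main result to geodesic rays and to surfaces with boundary.

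\bigskip
\noindent AMS Mathematics Subject Classification: 32G15; 30F60; 57K20.

\medskip
\noindent Keywords: Teichm\"uller space, Thurston's asymmetric metric, length function, convexity, Fenchel--Nielsen coordinates, Lipschitz map, arc metric.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we study the convexity of length functions and of balls for Thurston's asymmetric metric $L$ on Teichm\"uller space \cite{Th}.

Two points are usually joined by many geodesics of this metric, and these may be far from one another \cite{LRT}. This raises the problem of finding well-behaved geodesics among them; see the problem list \cite{Su}. We solve this problem as far as the convexity of lengths is concerned. Given distinct points $X$ and $Y$, and setting $K=e^{L(X,Y)}$, we construct a path $(X_k)_{1\le k\le K}$ from $X$ to $Y$ such that
\[
L(X_k,X_{k'})=\log (k'/k)\quad\text{for } k\le k',
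\]
and such that \emph{the length of every closed curve on $X_k$ is a convex function of $k$} (Theorem \ref{th:main}). This geodesic is of class $C^{1,1}$. It stays in every ball $\{Z: L(W,Z)\le r\}$ which contains its endpoints (Theorem \ref{th:balls}).

We recall that length functions are convex along earthquake paths, by Kerckhoff \cite{K1}, and along Weil--Petersson geodesics, by Wolpert \cite{Wo}. Along Teichm\"uller geodesics they are only quasi-convex \cite{LR}, and the Teichm\"uller metric has non-convex balls \cite{FR}. For Thurston's metric, the closest earlier results are due to Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} and to Th\'eret \cite{The}. They proved that lengths are convex in shear coordinates, hence along a single stretch line. But two points do not in general lie on a stretch line. Thurston joins them by a concatenation of stretch segments, and any corner destroys the convexity of some length function (Lemma \ref{lem:regular}). Pan and Wolf \cite{PW} select a geodesic by means of harmonic maps; to our knowledge, it is not known whether lengths are convex along it. In Outer space, Qing and Rafi \cite{QR} found geodesics along which the length of each loop is at most the maximum of its values at the endpoints. Our theorem implies the analogue of their result for Teichm\"uller space.

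A related construction appears in the paper \cite{PT} of Papadopoulos and Th\'eret. They obtain geodesics by gluing symmetric right-angled hexagons and letting the lengths of a pants decomposition grow linearly with the Lipschitz constant $k$. The pants curves then certify that their maps are extremal. Our parameter is the same, and we use deformations in which the lengths of a pants decomposition vary linearly. For arbitrary endpoints, a single deformation of this kind has no reason to be a geodesic. We therefore use these deformations only infinitesimally, and we let the pants decomposition depend on the point, so that it approximates the lamination which is maximally stretched towards $Y$. Together with the convexity theorem of \cite{BBFS}, this gives vector fields on a space of finite sequences of surfaces. The geodesic is obtained as a limit of zeros of these vector fields.

We also use the method of \cite{PT} for constructing extremal maps which preserve a foliation by hypercycles. We apply it to collars, with a twist added. This produces two points such that, along \emph{every} geodesic joining them, some length fails to be a convex function of arc length (Theorem \ref{th:parameter}). Thus the parameter $k$ cannot be replaced by $\log k$. In the last section, we treat balls of both kinds, geodesic rays, and the arc metric of surfaces with boundary.

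\section{Thurston's metric and straight lines in Fenchel--Nielsen coordinates}\label{s:recall}

In this section, we collect the known results that we need, and we deduce from them a lemma on tangent vectors.

Let $S$ be an orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\ge1$. Let $\T$ be its Teichm\"uller space of complete hyperbolic structures of finite area. We denote by $\C$ the countable set of free homotopy classes of closed curves, simple or not, which are homotopic neither to a point nor to a puncture. We denote by $\ML$ the space of compactly supported measured laminations. The length of $\gamma\in\C\cup\ML$ on $X\in\T$ is written $l_X(\gamma)$, and the differential of $X\mapsto l_X(\gamma)$ is written $dl_\gamma$.

Weighted simple closed curves are dense in $\ML$. The length of $\mu\in\ML$ is a smooth function of $X$, and this function and its differential are jointly continuous in $(X,\mu)$; see \cite{K2}. The sets $\{\mu:l_X(\mu)=1\}$ are compact. The measured laminations supported in a given geodesic lamination form a finite-dimensional convex cone, on which length is linear.

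Thurston's metric is given by
\begin{equation}\label{eq:L}
L(X,Y)=\log\sup_{\gamma\in\C}\frac{l_Y(\gamma)}{l_X(\gamma)}
=\log\max_{\mu\in\ML\setminus\{0\}}\frac{l_Y(\mu)}{l_X(\mu)}.
\end{equation}
It is continuous and it satisfies the triangle inequality. We shall use the following results of \cite{Th}, where the second equality in \eqref{eq:L} is also proved; see also \cite{GK}.

\begin{enumerate}
\item[(T1)] If $X\neq Y$, then $L(X,Y)>0$, and $e^{L(X,Y)}$ is the least Lipschitz constant of a map $X\to Y$ homotopic to the identity.
\item[(T2)] For every nonzero tangent vector $v$ to $\T$, there is a simple closed curve $\gamma$ with $dl_\gamma(v)>0$.
\item[(T3)] If $X\ne Y$, all the measured laminations realizing the maximum in \eqref{eq:L} are supported in one geodesic lamination $\lambda(X,Y)$, the \emph{maximally stretched lamination}.
\end{enumerate}

By (T2) and the compactness of the unit sphere, each point of $\T$ has a coordinate neighborhood for which there are a finite set $\mathcal A\subset\C$ and a constant $c>0$ satisfying
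\begin{equation}\label{eq:span}
\max_{\gamma\in\mathcal A}dl_\gamma(v)\ge c\,|v|
\end{equation}
for all tangent vectors $v$ based in this neighborhood. In particular, suitably chosen length functions form smooth local coordinates near any point.

We fix simple closed curves $\gamma_1,\dots,\gamma_q$ which fill $S$, and we set
\[
\Phi(X)=l_X(\gamma_1)+\dots+l_X(\gamma_q).
\]
The function $\Phi$ is proper \cite{K1}. Hence the sets $\{Z:L(X,Z)\le r\}$ are compact.

Let $G$ be a finite subgroup of the extended mapping class group, possibly trivial, and let $\T^G$ be its fixed point set. Wolpert \cite{Wo} proved that any two points of $\T$ are joined by a unique Weil--Petersson geodesic, and that the Weil--Petersson Hessian of $\Phi$ is positive definite. Thus $\T^G$ is a geodesically convex submanifold, on which $\Phi$ has a single critical point, a nondegenerate minimum. By Morse theory, for each $u$ greater than this minimum, the set $\{Z\in\T^G:\Phi(Z)\le u\}$ is homeomorphic to a closed ball.

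The lines of \cite{PT} are directed by laminations made of a pants decomposition and of finitely many spiralling leaves. The shear coordinates of laminations of this type are the source of the following result.

\begin{theorem}[Bestvina--Bromberg--Fujiwara--Souto \cite{BBFS}]\label{th:BBFS}
For every pants decomposition $\mathcal P$ of $S$, there are Fenchel--Nielsen coordinates $\T\to\R_{>0}^{\mathcal P}\times\R^{\mathcal P}$ in which the length of every $\gamma\in\C$ is a convex function.
\end{theorem}

The first half of these coordinates are the lengths of the curves of $\mathcal P$. Along a straight line, these particular lengths are therefore affine. We now pass from pants curves to arbitrary laminations.

\begin{lemma}\label{lem:vector}
Let $Z,A\in\T$, and let $\lambda$ be a geodesic lamination, possibly empty. There is a tangent vector $v$ at $Z$ such that
\begin{equation}\label{eq:vector}
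dl_\gamma(v)\le l_A(\gamma)-l_Z(\gamma)\qquad\text{for all }\gamma\in\C\cup\ML,
\end{equation}
with equality for every measured lamination supported in $\lambda$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of vectors at $Z$ which satisfy \eqref{eq:vector} for all $\gamma\in\C$. By density and continuity, they satisfy it on $\ML$ as well. The set $Q$ is closed, and it is bounded by \eqref{eq:span}.

Let $\alpha$ be a simple closed curve. Complete it to a pants decomposition, and consider the straight segment from $Z$ to $A$ in the coordinates of Theorem \ref{th:BBFS}, parametrized by $[0,1]$. It extends slightly beyond $Z$. Each length function is convex along it, so it has a finite right derivative at $0$, which is at most $l_A(\gamma)-l_Z(\gamma)$. Equality holds for $\alpha$. Since lengths provide smooth local coordinates, the segment has a right tangent vector at $Z$. This vector belongs to $Q$ and realizes equality for $\alpha$.

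Now let $\mu\in\ML$. Approximating $\mu$ by weighted simple closed curves and using the compactness of $Q$, we obtain a vector of $Q$ which realizes equality for $\mu$.

Finally, choose measured laminations $\mu_1,\dots,\mu_r$ supported in $\lambda$ whose linear span contains all the others. (If $\lambda$ supports none, any vector of $Q$ will do.) Take $v\in Q$ realizing equality for $\mu_1+\dots+\mu_r$. The numbers $l_A(\mu_j)-l_Z(\mu_j)-dl_{\mu_j}(v)$ are nonnegative and their sum is zero. Hence they all vanish, and the lemma follows by linearity.
\end{proof}

\section{Geodesics along which all length functions are convex}\label{s:main}

In this section, $X$ and $Y$ are two distinct points of $\T^G$, and $K=e^{L(X,Y)}>1$.

Let $I\subset(0,\infty)$ be an interval. We call a path $(X_k)_{k\in I}$ a \emph{convex geodesic} if $L(X_k,X_{k'})=\log(k'/k)$ whenever $k\le k'$, and if $k\mapsto l_{X_k}(\gamma)$ is convex for every $\gamma\in\C$. The lengths of measured laminations are then convex too.

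For $Z\in\T$, we set
\[
a(Z)=e^{-L(Z,Y)}=\min\{l_Z(\mu):\mu\in\ML,\ l_Y(\mu)=1\},
\]
and we let $M(Z)$ be the set of those $\mu$ at which this minimum is attained. We have $0<a\le1$, $a(X)=1/K$ and $a(Y)=1$. If $Z_n\to Z$ and $\mu_n\in M(Z_n)$, then a subsequence of $(\mu_n)$ converges to an element of $M(Z)$.

We first solve a discrete problem. Fix an integer $m\ge2$. A \emph{chain} is a sequence $Z_0=X,Z_1,\dots,Z_m=Y$ of points of $\T^G$. The chains form the manifold $(\T^G)^{m-1}$. For a chain, an index $0<i<m$ and $\gamma\in\C\cup\ML$, we set
\[
\Delta_i(\gamma)=\tfrac12\bigl(l_{Z_{i-1}}(\gamma)+l_{Z_{i+1}}(\gamma)\bigr)-l_{Z_i}(\gamma).
\]

\begin{proposition}\label{prop:chain}
There is a chain which satisfies the following for every $0<i<m$:
\begin{enumerate}
\item[(i)] $\Delta_i(\gamma)\ge0$ for all $\gamma\in\C\cup\ML$;
\item[(ii)] either $Z_i=Y$, or $\Delta_i(\mu)=0$ for some $\mu\in M(Z_i)$.
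\end{enumerate}
\end{proposition}

\begin{proof}
Extend $\gamma_1,\dots,\gamma_q$ to an enumeration $\gamma_1,\gamma_2,\dots$ of $\C$, and fix an integer $n>q$. We say that a tangent vector $(v_1,\dots,v_{m-1})$ to the space of chains is \emph{admissible} if, for every $i$,
\begin{enumerate}
\item[(A)] $dl_{\gamma_j}(v_i)<\Delta_i(\gamma_j)+1/n$ for all $j\le n$;
\item[(B)] if $L(Z_i,Y)\ge1/n$, then $dl_\mu(v_i)>\Delta_i(\mu)-1/n$ for all $\mu\in M(Z_i)$.
\end{enumerate}

There is an admissible vector at every chain. Indeed, apply Lemma \ref{lem:vector} at $Z_i$, once with $A=Z_{i-1}$ and once with $A=Z_{i+1}$. Take $\lambda=\lambda(Z_i,Y)$ if $Z_i\ne Y$, and $\lambda=\emptyset$ otherwise. The average $v_i$ of the two vectors satisfies $dl_\gamma(v_i)\le\Delta_i(\gamma)$ for all $\gamma$. If $Z_i\neq Y$, then equality holds on $M(Z_i)$, by (T3). The group $G$ fixes $Z_{i-1}$, $Z_i$, $Z_{i+1}$ and $Y$, so it preserves the set of vectors having these two properties. After averaging over $G$, we may therefore assume that $v_i$ is tangent to $\T^G$.

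The admissible vectors at a given chain form a convex set. Moreover, the set of all admissible vectors is open in the tangent bundle. This is clear for (A), which consists of finitely many strict inequalities. For (B), consider a convergent sequence of vectors which violate it at an index $i$. The inequality $L(Z_i,Y)\ge1/n$ passes to the limit. The laminations which witness the violation have a subsequence converging to an element of $M(Z_i)$ for the limit chain. Hence the limit vector violates (B) as well.

Each admissible vector thus extends to a local admissible vector field. A partition of unity gives a smooth vector field $V=(V_1,\dots,V_{m-1})$ on the space of chains which is admissible everywhere.

We claim that $V$ vanishes somewhere in a compact set which does not depend on $n$. Choose $u>\max\{\Phi(X),\Phi(Y)\}$, and put $u_i=u+i(m-i)$ for $0\le i\le m$. Then
\[
\tfrac12(u_{i-1}+u_{i+1})-u_i=-1.
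\]
Let $D$ be the set of chains with $\Phi(Z_i)\le u_i$ for all $i$. By \S\ref{s:recall}, it is a product of closed balls. At a point of $D$ where $\Phi(Z_i)=u_i$, summing (A) over $j\le q$ gives
\[
d\Phi(V_i)<\tfrac12\bigl(\Phi(Z_{i-1})+\Phi(Z_{i+1})\bigr)-u_i+\frac qn\le-1+\frac qn<0.
\]
Hence the forward flow of $V$ preserves $D$. By Brouwer's theorem, its time-$t$ map has a fixed point in $D$ for each $t>0$. An accumulation point of such fixed points as $t\to0$ is a zero of $V$. This proves the claim.

At this zero, (A) gives $\Delta_i(\gamma_j)>-1/n$ for $j\le n$. Condition (B) gives either $L(Z_i,Y)<1/n$, or $\Delta_i(\mu)<1/n$ for all $\mu\in M(Z_i)$. Let $n\to\infty$, and take a subsequence along which these chains converge in $D$. The limit satisfies (i) on $\C$, and hence on $\ML$. If $Z_i\ne Y$ in the limit, then the second alternative holds for all large $n$ in the subsequence. We obtain $\mu\in M(Z_i)$ with $\Delta_i(\mu)\le0$, and (ii) follows from (i).
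\end{proof}

\begin{lemma}\label{lem:aligned}
Let $k_i=1+(K-1)i/m$. A chain as in Proposition \ref{prop:chain} satisfies
\[
L(Z_i,Z_j)=\log(k_j/k_i)\qquad\text{for } 0\le i<j\le m.
\]
\end{lemma}

\begin{proof}
We first check that the sequence $a(Z_i)$ is concave. Let $0<i<m$. If $Z_i\ne Y$, take $\mu$ as in (ii). Then
\[
a(Z_i)=l_{Z_i}(\mu)=\tfrac12\bigl(l_{Z_{i-1}}(\mu)+l_{Z_{i+1}}(\mu)\bigr)\ge\tfrac12\bigl(a(Z_{i-1})+a(Z_{i+1})\bigr).
\]
If $Z_i=Y$, the concavity inequality holds because $a\le1=a(Y)$.

Since $a(Z_0)=1/K$ and $a(Z_m)=1$, we get $a(Z_i)\ge k_i/K$. By \eqref{eq:L}, this means that
\[
l_Y(\gamma)\le\frac K{k_i}\,l_{Z_i}(\gamma)\qquad\text{for all }\gamma\in\C.
\]
On the other hand, the sequence $l_{Z_i}(\gamma)$ is convex by (i). For $i<j\le m$, we deduce that
\begin{align*}
l_{Z_j}(\gamma)&\le\frac{(K-k_j)\,l_{Z_i}(\gamma)+(k_j-k_i)\,l_Y(\gamma)}{K-k_i}\\
&\le\frac{(K-k_j)+(k_j-k_i)K/k_i}{K-k_i}\;l_{Z_i}(\gamma)=\frac{k_j}{k_i}\,l_{Z_i}(\gamma).
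\end{align*}
Thus $L(Z_i,Z_j)\le\log(k_j/k_i)$ for all $i<j$. None of these inequalities is strict, since
\[
\log K\le L(Z_0,Z_i)+L(Z_i,Z_j)+L(Z_j,Z_m).\qedhere
\]
\end{proof}

The next lemma shows that convexity forces regularity.

\begin{lemma}\label{lem:regular}
A convex geodesic is continuously differentiable, and its derivative is locally Lipschitz.
\end{lemma}

\begin{proof}
On compact subintervals the path stays in a compact set. It is continuous, because $L$ is continuous and vanishes only on the diagonal. We restrict it to a short closed interval whose image lies in a small coordinate ball where \eqref{eq:span} holds. Let $x(k)$ be the coordinates of $X_k$. The letter $C$ denotes constants independent of $k$ and of $h>0$.

Put $\delta=x(k+h)-x(k)$. For $\gamma\in\mathcal A$ we have
\[
l_{X_{k+h}}(\gamma)-l_{X_k}(\gamma)\le(h/k)\,l_{X_k}(\gamma)\le Ch.
\]
Taylor's formula and \eqref{eq:span} give $c|\delta|\le Ch+C|\delta|^2$. If the ball is small enough, it follows that $|\delta|\le Ch$.

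Now put $\eta=x(k+h)+x(k-h)-2x(k)$. By convexity and Taylor's formula at $x(k)$,
\[
0\le l_{X_{k+h}}(\gamma)+l_{X_{k-h}}(\gamma)-2l_{X_k}(\gamma)\le dl_\gamma(\eta)+Ch^2\qquad(\gamma\in\mathcal A).
\]
Applying \eqref{eq:span} to $-\eta$, we get $|\eta|\le Ch^2$. Hence each coordinate of $x$ becomes convex after adding $Ck^2$, and concave after subtracting $Ck^2$. Its second derivative in the sense of distributions is therefore a bounded function.
\end{proof}

We can now state the outcome of the construction.

\begin{theorem}\label{th:main}
Let $X$ and $Y$ be distinct points of $\T$, and let $K=e^{L(X,Y)}$. There is a path $(X_k)_{1\le k\le K}$ of class $C^{1,1}$, with $X_1=X$ and $X_K=Y$, such that:
\begin{enumerate}
\item $L(X_k,X_{k'})=\log(k'/k)$ for all $k\le k'$;
\item $k\mapsto l_{X_k}(\gamma)$ is convex for every closed curve and every measured lamination $\gamma$.
\end{enumerate}
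If $X$ and $Y$ are fixed by a finite group $G$ of extended mapping classes, the path can be chosen in $\T^G$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:chain} with $m=2,4,8,\dots$, and regard each chain as a map $k_i\mapsto Z_i$. By Lemma \ref{lem:aligned}, all these maps take their values in the compact set $B=\{Z\in\T^G:L(X,Z)\le\log K\}$. A diagonal subsequence converges at every $k\in[1,K]$ for which $(k-1)/(K-1)$ is dyadic. On this dense set of parameters, the limit satisfies (1) and the convexity inequalities (2).

The function $L$ is continuous on $B\times B$ and vanishes only on the diagonal. Hence (1) implies that the limit is uniformly continuous. Its continuous extension to $[1,K]$ is a convex geodesic, and it is of class $C^{1,1}$ by Lemma \ref{lem:regular}.
\end{proof}

\begin{remark}
Suppose that $\T^G$ is one-dimensional. The theorem then says that $\T^G$ is a geodesic in both directions, and that in each direction all lengths are convex functions of the exponential of arc length. An example is given by the doubles of the symmetric pairs of pants of \cite{PT}, with $G$ the group of symmetries of their decomposition into four hexagons. There, the two parameters are proportional to the two side lengths of the hexagon.
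\end{remark}

\section{Extremal Lipschitz maps between collars}\label{s:collars}

In this section, we show that the parameter in Theorem \ref{th:main} cannot be replaced by arc length. We assume that $S$ has genus at least one.

Let $\alpha$ and $\beta_0$ be simple closed curves which meet once, and let $\beta_n$ be the image of $\beta_0$ under the $n$-th power of the Dehn twist about $\alpha$. These curves lie in a one-holed torus, whose boundary may be a puncture. For $W\in\T$, let $b_W\ge0$ be the length of this boundary. Cutting the torus along $\alpha$ gives a pair of pants. Let $h_W$ be the length of its seam joining the two copies of $\alpha$. Let $\tau_W$ be the twist parameter about $\alpha$, that is, the signed distance between the feet of this seam, with the determination given by $\beta_0$. With a suitable sign convention, the usual formulae for right-angled hexagons and right triangles read
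\[
\cosh h_W=\frac{\cosh^2(l_W(\alpha)/2)+\cosh(b_W/2)}{\sinh^2(l_W(\alpha)/2)},
\]
\[
\cosh\frac{l_W(\beta_n)}2=\cosh\frac{h_W}2\,\cosh\frac{\tau_W+n\,l_W(\alpha)}2.
\]
The second one gives, with a universal bound on the error,
\begin{equation}\label{eq:beta}
l_W(\beta_n)=h_W+|\tau_W+n\,l_W(\alpha)|+O(1).
\end{equation}
For $l_W(\alpha)\le1$, the first one gives
\begin{equation}\label{eq:seam}
h_W\ge2\log\bigl(1/l_W(\alpha)\bigr)-O(1),
\end{equation}
and the two sides differ by a bounded amount when $b_W$ is bounded.

Choose a pants decomposition which contains $\alpha$, and also the boundary of the torus if it is not a puncture. We fix all the Fenchel--Nielsen coordinates except the length and the twist of $\alpha$. For small $\varepsilon>0$, let $X$ and $Y_0$ be the surfaces for which these two coordinates are $(\varepsilon,0)$ and $(2\varepsilon,0)$ respectively. We put $w=2\log(1/\varepsilon)$. All the terms $O(1)$ below are bounded independently of $\varepsilon$.

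Near $\alpha$ we use coordinates $(s,r)$ in which the metric is $\cosh^2r\,ds^2+dr^2$, with the seam on $s=0$. The curves $r=\mathrm{cst}$ are the hypercycles around $\alpha$. Define $R>R'$ by
\[
\varepsilon\cosh R=1,\qquad 2\varepsilon\cosh R'=1.
\]
By the collar lemma, the collars $N=\{|r|\le R\}\subset X$ and $N'=\{|r|\le R'\}\subset Y_0$ are embedded. Their boundary curves have length $1$.

The surfaces $X$ and $Y_0$ differ in one pair of pants only. As $\varepsilon\to0$, the hexagons of these two pairs of pants, truncated along $\partial N$ and $\partial N'$, converge to the same limit. Hence, for small $\varepsilon$, there is a homeomorphism $f_0$ between the closures of $X\setminus N$ and $Y_0\setminus N'$ which respects the markings, is $2$-Lipschitz for the path metrics, and is given on the boundary by $(s,\pm R)\mapsto(2s,\pm R')$.

We now define a map $f:N\to N'$ which, like the maps of \cite{PT}, sends hypercycles to hypercycles. Put $r_0=R-R'/2$, and set
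\[
f(s,r)=\bigl(2s+\sigma(r),\,\rho(r)\bigr),
\]
where $\sigma$ and $\rho$ are the odd functions given by
\[
\begin{array}{lll}
\sigma(r)=2\log\cosh r, &\rho(r)=0 &\text{for }0\le r\le r_0,\\[2pt]
\sigma(r)=2\log\cosh r_0,\quad &\rho(r)=2(r-r_0)\quad &\text{for }r_0\le r\le R.
\end{array}
\]
Note that $\rho(R)=R'$.

Let us compute the norm of $df$ in the orthonormal frame $(\partial_s/\cosh r,\ \partial_r)$. For $|r|<r_0$, these two vectors are sent to vectors tangent to the core, of lengths $2/\cosh r$ and $2|\tanh r|$. Therefore
\[
\|df\|^2=\frac4{\cosh^2r}+4\tanh^2r=4.
\]
For $r_0<|r|\le R$, they are sent to orthogonal vectors of lengths $2\cosh\rho(r)/\cosh r$ and $2$. Since $R\le2r_0$, we have $|\rho(r)|\le|r|$, and again $\|df\|=2$.

On the two components of $\partial N$, the maps $f$ and $f_0$ differ by the shifts $\pm\sigma(r_0)$. They therefore fit together into a $2$-Lipschitz map $X\to Y$, homotopic to the identity, where $Y$ is obtained from $Y_0$ by a twist of size $2\sigma(r_0)$ about $\alpha$. Replacing $\sigma$ by $-\sigma$ if necessary, we may assume that this twist is positive. The length of $\alpha$ is doubled, so the map is extremal. Since $r_0=w/4+O(1)$, we have
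\[
L(X,Y)=\log2,\qquad \tau_Y=4\log\cosh r_0=w+O(1).
\]

\begin{theorem}\label{th:parameter}
For these surfaces $X$ and $Y$, there is a simple closed curve $\beta$ with
\[
l_X(\beta)=\tfrac32w+O(1),\qquad l_Y(\beta)=w+O(1),
\]
such that every $Z\in\T$ with $L(X,Z)=\log k$ and $L(Z,Y)=\log(2/k)$ satisfies
\[
l_Z(\alpha)=k\varepsilon,\qquad l_Z(\beta)\ge\bigl(2-\tfrac k2\bigr)w-O(1).
\]
In particular, for small $\varepsilon$, there is no geodesic from $X$ to $Y$ along which the length of $\beta$ is a convex function of arc length.
\end{theorem}

\begin{proof}
Let $\beta=\beta_n$ with $n=-\lfloor w/(2\varepsilon)\rfloor$. We have $h_X=w+O(1)$ and $h_Y=w+O(1)$, so \eqref{eq:beta} gives the two estimates at the endpoints.

The length of $\alpha$ on $Z$ is at most $k\,l_X(\alpha)$ and at least $(k/2)\,l_Y(\alpha)$, so it equals $k\varepsilon$. By \eqref{eq:seam}, we get $h_Z\ge w-O(1)$. From $l_Z(\beta_0)\le k\,l_X(\beta_0)$ and \eqref{eq:beta}, we get $h_Z+|\tau_Z|\le kw+O(1)$. Hence $|\tau_Z|\le(k-1)w+O(1)$. Using \eqref{eq:beta} once more, we find
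\[
l_Z(\beta)\ge w+\tfrac k2w-(k-1)w-O(1)=\bigl(2-\tfrac k2\bigr)w-O(1).
\]
At the midpoint of any geodesic from $X$ to $Y$ we have $k=\sqrt2$. The average of $l_X(\beta)$ and $l_Y(\beta)$ is $\frac54w+O(1)$, and $2-\frac{\sqrt2}2>\frac54$. This proves the last statement.
\end{proof}

\begin{remark}
These examples single out the parameter $k$. Suppose that a homeomorphism $t\mapsto k(t)$ from $[0,1]$ to $[1,2]$, increasing and independent of $\varepsilon$, makes all lengths convex in $t$ along some geodesic from $X$ to $Y$, for every small $\varepsilon$. The curve $\alpha$ gives $k(t)\le1+t$. The curve $\beta$ gives $k(t)\ge1+t$, by letting $\varepsilon\to0$.
\end{remark}

\section{Balls, rays and surfaces with boundary}

Since $L$ is asymmetric, there are two kinds of balls. We call
\[
B^+(W,r)=\{Z:L(W,Z)\le r\}\quad\text{and}\quad B^-(W,r)=\{Z:L(Z,W)\le r\}
\]
the \emph{outgoing} and the \emph{incoming} ball respectively.

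\begin{theorem}\label{th:balls}
Along a convex geodesic, the function $k\mapsto e^{L(W,X_k)}$ is convex for every $W\in\T$. Consequently, any two points of $\T$ are joined by a geodesic which lies in every outgoing ball containing both of them.
\end{theorem}

\begin{proof}
By \eqref{eq:L}, this function is the supremum of the convex functions $l_{X_k}(\gamma)/l_W(\gamma)$. On a segment, it attains its maximum at an endpoint. The second statement now follows from Theorem \ref{th:main}.
\end{proof}

Incoming balls behave differently. To see this, we recall three more properties of the maximally stretched lamination on a closed surface (\cite[\S8]{Th}; see also \cite[\S9]{GK}).
\begin{enumerate}
\item[(T4)] Every map $X\to Y$ which is homotopic to the identity and has Lipschitz constant $e^{L(X,Y)}$ sends each leaf of $\lambda(X,Y)$ to a geodesic, multiplying arc length by this constant.
\item[(T5)] The point $X$ is joined to $Y$ by a concatenation of stretch segments directed by complete laminations which contain $\lambda(X,Y)$.
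\item[(T6)] If $X_n\to X\neq Y$, then every Hausdorff limit of a subsequence of $\lambda(X_n,Y)$ is contained in $\lambda(X,Y)$.
\end{enumerate}

\begin{proposition}
If $S$ is closed, there is an incoming ball containing two points $X$ and $Y$ such that every geodesic from $X$ to $Y$ leaves this ball.
\end{proposition}

\begin{proof}
Let $\mu$ be a measured lamination whose support is complete. Let $(Z_k)_{k>0}$ be a stretch line directed by this support, so that $l_{Z_k}(\mu)=k\,l_{Z_1}(\mu)$. Suppose that $Z'\ne Z_k$ lies on a geodesic from $Z_k$ to $Z_{k'}$, where $k<k'$. Then $\mu$ realizes $L(Z_k,Z')$, so $Z'$ lies on the stretch line by (T3) and (T5). The stretch segment is thus the only geodesic from $Z_k$ to $Z_{k'}$.

Since $\Phi$ is proper, the length of some simple closed curve $\gamma$ is unbounded as $k\to\infty$. This curve crosses $\mu$, whose length tends to $0$ with $k$. By the collar lemma, the length of $\gamma$ tends to infinity as $k\to0$. This length is a real-analytic function of $k$ \cite{Bo}, so it has a strict local minimum at some point $Z=Z_{k_0}$.

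Complete $\gamma$ to a lamination $\lambda_1$ by adding finitely many leaves which spiral onto $\gamma$ at both ends. Reversing the direction of spiralling on both sides of $\gamma$ gives a complete lamination $\lambda_2$, whose only common leaf with $\lambda_1$ is $\gamma$. Stretch $Z$ by the factor $2$ along $\lambda_1$, and then by the factor $2$ along $\lambda_2$. We get a surface $W$ and a $4$-Lipschitz map $Z\to W$. This map is extremal, because it multiplies the length of $\gamma$ by $4$.

A complete geodesic which is maximally stretched by a stretch map is a leaf of the directing lamination. Indeed, inside a complementary triangle such a geodesic would have to be perpendicular to the horocycles of a spike. It would then enter the non-foliated region, where the map is an isometry. Applying this to both factors and using (T4), we obtain $\lambda(Z,W)=\gamma$.

By (T6), for $Z'$ near $Z$ the lamination $\lambda(Z',W)$ lies in a collar of $\gamma$, so it equals $\gamma$. Hence $L(Z',W)=\log\bigl(l_W(\gamma)/l_{Z'}(\gamma)\bigr)$ near $Z$, and $k\mapsto L(Z_k,W)$ has a strict local maximum at $k_0$. For small $\eta>0$, the points $X=Z_{k_0-\eta}$ and $Y=Z_{k_0+\eta}$ therefore lie in an incoming ball centered at $W$ which does not contain $Z$.
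\end{proof}

We now let the endpoint go to infinity. Pan and Wolf \cite{PW} constructed geodesic rays from any point to any point of Thurston's boundary. The rays below have convex length functions. They also satisfy a double inequality of the kind proved by Papadopoulos \cite{Pa} for stretch rays.

\begin{theorem}
Let $X\in\T$, and let $F$ be a nonzero measured lamination, scaled so that the supremum of $i(F,\gamma)/l_X(\gamma)$ over simple closed curves is $1$. There is a convex geodesic $(X_k)_{k\ge1}$ with $X_1=X$ such that, for every simple closed curve $\gamma$,
\[
k\,i(F,\gamma)\le l_{X_k}(\gamma)\le l_X(\gamma)+(k-1)\,i(F,\gamma).
\]
In particular, $X_k$ converges to the projective class of $F$.
\end{theorem}

\begin{proof}
Let $Y_n$ converge to $[F]$ in Thurston's compactification, and put $K_n=e^{L(X,Y_n)}$. Then $K_n\to\infty$, and $l_{Y_n}(\gamma)/K_n\to i(F,\gamma)$ for every simple closed curve $\gamma$; see \cite[\S3]{Wa}. A convex geodesic $(X^n_k)$ from $X$ to $Y_n$ satisfies
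\[
\frac k{K_n}\,l_{Y_n}(\gamma)\le l_{X^n_k}(\gamma)\le\frac{(K_n-k)\,l_X(\gamma)+(k-1)\,l_{Y_n}(\gamma)}{K_n-1}.
\]
As in the proof of Theorem \ref{th:main}, on each bounded interval these paths stay in a compact set and are equicontinuous. A subsequence converges to a convex geodesic, and the inequalities pass to the limit.
\end{proof}

Finally, let $\Sigma$ be a compact orientable surface with nonempty boundary and negative Euler characteristic. Let $\T(\Sigma)$ be its space of hyperbolic structures with geodesic boundary, the boundary lengths being free. The \emph{arc metric} $J(X,Y)$ is the logarithm of the supremum of $l_Y/l_X$ over all simple closed geodesics, boundary components included, and all simple geodesic arcs perpendicular to the boundary. Alessandrini and Disarlo \cite{AD} proved that this metric is geodesic. We obtain the following more precise statement.

\begin{theorem}
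Any two distinct points of $\T(\Sigma)$ are joined by a $C^{1,1}$ path $(X_k)$ such that $J(X_k,X_{k'})=\log(k'/k)$ for $k\le k'$, and such that the lengths of all closed geodesics and of all geodesic arcs perpendicular to the boundary are convex functions of $k$.
\end{theorem}

\begin{proof}
Let $S$ be the double of $\Sigma$, and let $G$ be generated by the reflection which exchanges its two halves. Doubling identifies $\T(\Sigma)$ with $\T^G$, and by \cite{LPST} it carries $J$ to $L$. A closed geodesic of $\Sigma$ keeps its length in the double. A perpendicular arc doubles to a closed geodesic of twice its length. It remains to apply Theorem \ref{th:main} with the group $G$.
\end{proof}

Our construction rests on a fixed point theorem, and it gives no uniqueness. This suggests the following:

\begin{question}
Can convex geodesics be chosen so as to depend continuously on their endpoints? Are the harmonic stretch lines of \cite{PW} convex geodesics?
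\end{question}

\begin{thebibliography}{99}

\bibitem{AD} D. Alessandrini and V. Disarlo, Generalizing stretch lines for surfaces with boundary, \emph{Int. Math. Res. Not.} (2022).

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and J. Souto, Shearing coordinates and convexity of length functions on Teichm\"uller space, \emph{Amer. J. Math.} 135 (2013).

\bibitem{Bo} F. Bonahon, Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 5 (1996).

\bibitem{FR} M. Fortier Bourque and K. Rafi, Non-convex balls in the Teichm\"uller metric, \emph{J. Differential Geom.} 110 (2018).

\bibitem{GK} F. Gu\'eritaud and F. Kassel, Maximally stretched laminations on geometrically finite hyperbolic manifolds, \emph{Geom. Topol.} 21 (2017).

\bibitem{K1} S. P. Kerckhoff, The Nielsen realization problem, \emph{Ann. of Math.} 117 (1983).

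\bibitem{K2} S. P. Kerckhoff, Earthquakes are analytic, \emph{Comment. Math. Helv.} 60 (1985).

\bibitem{LR} A. Lenzhen and K. Rafi, Length of a curve is quasi-convex along a Teichm\"uller geodesic, \emph{J. Differential Geom.} 88 (2011).

\bibitem{LRT} A. Lenzhen, K. Rafi and J. Tao, The shadow of a Thurston geodesic to the curve graph, \emph{J. Topol.} 8 (2015).

\bibitem{LPST} L. Liu, A. Papadopoulos, W. Su and G. Th\'eret, On length spectrum metrics and weak metrics on Teichm\"uller spaces of surfaces with boundary, \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010).

\bibitem{PW} H. Pan and M. Wolf, Ray structures on Teichm\"uller space, arXiv:2206.01371.

\bibitem{Pa} A. Papadopoulos, On Thurston's boundary of Teichm\"uller space and the extension of earthquakes, \emph{Topology Appl.} 41 (1991).

\bibitem{PT} A. Papadopoulos and G. Th\'eret, Some Lipschitz maps between hyperbolic surfaces with applications to Teichm\"uller theory, \emph{Geom. Dedicata} 150 (2011).

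\bibitem{QR} Y. Qing and K. Rafi, Convexity of balls in Outer space, \emph{Groups Geom. Dyn.} 15 (2021).

\bibitem{Su} W. Su, Problems on the Thurston metric, in \emph{Handbook of Teichm\"uller theory}, Vol. V, European Mathematical Society, 2016.

\bibitem{The} G. Th\'eret, Convexity of length functions and Thurston's shear coordinates, arXiv:1408.5771.

\bibitem{Th} W. P. Thurston, Minimal stretch maps between hyperbolic surfaces (1986), arXiv:math/9801039.

\bibitem{Wa} C. Walsh, The horoboundary and isometry group of Thurston's Lipschitz metric, in \emph{Handbook of Teichm\"uller theory}, Vol. IV, European Mathematical Society, 2014.

\bibitem{Wo} S. A. Wolpert, Geodesic length functions and the Nielsen problem, \emph{J. Differential Geom.} 25 (1987).

\end{thebibliography}

\end{document}
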